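\documentclass[a4paper,11pt]{amsart}
\usepackage{mathptmx}

\title[Divisorial contractions of unbounded embedding dimension]{Four-fold divisorial contractions\\ of unbounded embedding dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Div}{div}

\begin{document}
\begin{abstract}
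From dimension four on, the divisorial contractions to a smooth point cannot be written as weighted blow-ups, or by any toric morphisms, in ambient spaces of bounded dimension.
\end{abstract}

\maketitle

This note shows that the explicit description of three-fold divisorial contractions to points has no counterpart in higher dimension. In dimension three, a contraction to a quotient singularity \cite{Km96} or to a smooth point \cite{K01} is toric. The work of Hayakawa \cite{H99}, \cite{H00}, \cite{H05} and Kawakita \cite{K05} culminated in the theorem of \cite{K12}, that a contraction to a non-Gorenstein point is a weighted blow-up inside a cyclic quotient of $\bC^5$. Gorenstein points were studied further by Yamamoto \cite{Y18}, and Andreatta \cite{A} lifted such descriptions to certain contractions in higher dimension. If the ambient dimension is unrestricted, a description as a weighted blow-up follows from finite generation; compare \cite{CCC}. So the content of these theorems is the uniform bound on the ambient dimension. We prove that no such bound exists for four-folds, even over a smooth point and even if all toric morphisms are allowed. The existence of a good anticanonical divisor, which is a main tool in dimension three, fails as well.

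\begin{theorem}\label{thm:main}
\begin{enumerate}
\item\label{itm:main:1}
For all $n\ge4$ and $N\ge1$, there exists an $n$-fold divisorial contraction to a smooth point which is not induced by any toric morphism of dimension at most $N$. In particular, it is not a weighted blow-up for any embedding into a cyclic quotient of a smooth $N$-fold.
\item\label{itm:main:2}
There exists a four-fold divisorial contraction $Y\to X$ to a smooth point such that, over the germ at this point, $(Y,D)$ is not log canonical for any $D\in|-K_Y|$.
\end{enumerate}
\end{theorem}

Our method is to attach an $n$-fold divisorial contraction to every Koll\'ar component in dimension $n-1$ (Theorem \ref{thm:construction}). For $n=3$ this yields all the contractions in \cite{K01}. For $n=4$ we apply it to valuations coming from the node of a plane cubic. The resulting four-folds have factorial points of large embedding dimension, and unique factorisation prevents a toric embedding of small dimension. The outcome is negative, and it falls short of a classification: we do not know how to describe all four-fold divisorial contractions to a smooth point.

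Several ingredients have appeared before. The degeneration defined by a Koll\'ar component is used as in Li--Xu \cite{LX20}. The valuations at the node are those associated with Orevkov's curves \cite{O02}, studied in \cite{DHKRS17} and \cite[Section 6]{LXZ22}. They degenerate $\bP^2$ to the surfaces $\bP(1,b^2,c^2)$ of Hacking--Prokhorov \cite{HP10}. Lemmas \ref{lem:count} and \ref{lem:bound} are known in that context, see \cite{CK20} and \cite{DHKRS17}, and we include short direct proofs. The closest earlier unboundedness results that we know are Koll\'ar's four-fold terminal singularities of large embedding dimension \cite{Ko10} and Ducat's three-fold extractions of large codimension \cite{D16}. In the latter, the centre is a varying singular curve.

\medskip
We work over $\bC$. A \emph{divisorial contraction} to a point $P$ is a projective birational morphism $f\colon Y\to X$ of terminal varieties, with $-K_Y$ ample over $X$, whose exceptional locus is a prime divisor $E$ lying over $P$. We say that $f$ is \emph{induced by a toric morphism of dimension $N$} if there are a proper birational toric morphism $U'\to U$ of normal toric $N$-folds and an embedding of the analytic germ $P\in X$ into $U$, such that $Y$ is isomorphic over this germ to a closed subspace of $U'\times_UX$. A weighted blow-up in the sense of \cite{K12} is the case where $U$ is a cyclic quotient of $\bC^N$ and $Y$ is the strict transform of $X$.

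Let $Z$ be an affine terminal variety of dimension $n-1\ge2$. Let $v$ be a divisorial valuation with value group $\bZ$, centred at a closed point $o\in Z$. We set
\begin{align*}
\fa_i:=\{h\in\cO_Z\mid v(h)\ge i\},\qquad
R:=\bigoplus_{i\in\bZ}\fa_ie^{-i}\subset\cO_Z[e^{\pm1}],\qquad
\gr_v:=R/eR=\bigoplus_{i\ge0}\fa_i/\fa_{i+1}.
\end{align*}
We call $v$ \emph{special} if $\gr_v$ is finitely generated and $\Spec\gr_v$ is klt. The valuation of a Koll\'ar component, that is, of the exceptional divisor of a plt blow-up of $o$, is special \cite{LX20}. In our examples we check the definition directly. We write $A$ for log discrepancies.

\begin{theorem}\label{thm:construction}
Suppose that $v$ is special. Set $X=Z\times\bC_t$ and $P=(o,0)$. Then there exists a divisorial contraction $f\colon(Y\supset E)\to(X\ni P)$ with
\begin{align*}
\ord_E\Bigl(\sum_jh_jt^j\Bigr)=\min_j\{v(h_j)+j\}\qquad(h_j\in\cO_Z).
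\end{align*}
Its discrepancy is $A_Z(v)$. The complement in $Y$ of the strict transform $T$ of $(t=0)$ is $\Spec R$, with $t=e$. In particular $E\setminus T=\Spec\gr_v$.
\end{theorem}

For $Z=\bC^2$ and the monomial valuation with coprime weights $(a,b)$, this is the weighted blow-up with weights $(a,b,1)$.

Define $d_0=d_1=1$ and $d_{l+1}=3d_l-d_{l-1}$, so the sequence is $1,1,2,5,13,34,\dots$. Fix $k\ge1$ and set $b=d_k$, $c=d_{k+1}$. By induction,
\begin{align}\label{eqn:markov}
b^2+c^2+1=3bc,\qquad d_{l-1}d_{l+1}=d_l^2+1.
\end{align}
In particular $b$ and $c$ are coprime. Let $\Gamma\subset\bP^2$ be an irreducible nodal cubic, and take analytic coordinates $x,y$ at the node such that $\Gamma=(xy=0)$. Let $\ell$ be a linear form which does not vanish at the node. For a form $h$ of degree $m$, let $u(h)$ be the weighted order of $h/\ell^m$ for $\wt(x,y)=(b^2,c^2)$. For a polynomial on $\bC^3$ with homogeneous parts $h_m$, we set
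\begin{align*}
v_k\Bigl(\sum_mh_m\Bigr):=\min_m\{m+u(h_m)\}.
\end{align*}
On the blow-up of the origin of $\bC^3$, this is the monomial valuation with $\wt(\ell,x,y)=(1,b^2,c^2)$. Hence $v_k$ is divisorial, has value group $\bZ$, is centred at the origin, and has log discrepancy $3+b^2+c^2=3bc+2$.

\begin{theorem}\label{thm:example}
The valuation $v_k$ is special. The corresponding four-fold divisorial contraction to the origin of $\bC^4$ has discrepancy $3d_kd_{k+1}+2$, and it is not induced by any toric morphism of dimension less than $k+2$.
\end{theorem}

We begin with the general construction.

\begin{proof}[Proof of Theorem \textup{\ref{thm:construction}}]
Take $g_1,\dots,g_q\in\fm_o$ which generate $\fm_o$ and whose initial forms generate $\gr_v$. Let $\fa_i'$ be the ideal generated by the monomials in them of value at least $i$. Then $\fa_i=\fa_i'+\fa_j$ for all $j\ge i$. The ideal $\fa_i'$ contains a power of $\fm_o$, so it contains $\fa_j$ for large $j$ by Izumi's inequality. Thus $\fa_i=\fa_i'$, and $R$ is finitely generated.

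Set $W=\Spec R$ and $W_0=(e=0)$. Then $W_0$ is a principal prime divisor and $W\setminus W_0=Z\times\bC^*$, so $W$ is normal. The assertion is local at $o$, so we may assume that $rK_Z\sim0$ for some $r\ge1$. Then $rK_W$ is linearly equivalent to a multiple of $W_0$, hence is Cartier. Since $W_0$ is klt, $(W,W_0)$ is plt by inversion of adjunction \cite[Theorem 5.50]{KM98}.

Consider $S=R[s]$, graded by $\deg\cO_Z=0$, $\deg e=-1$, $\deg s=1$, and put $t=es$. Then
\begin{align*}
S_0=\cO_Z[t]=\cO_X,\qquad S_i=e^{-i}\fb_i,\qquad\textrm{where}\ \ \fb_i:=\bigoplus_{j\ge0}\fa_{i-j}t^j.
\end{align*}
We define $Y=\Proj\bigoplus_{i\ge0}S_i$. It is normal. The ideals $\fb_i$ are $\fm_P$-primary for $i>0$, so $f\colon Y\to X$ is an isomorphism outside $P$. Its exceptional locus is the prime divisor $E=\Proj\gr_v[s]$, and $-E$ is an $f$-ample $\bQ$-Cartier divisor. The chart $s\neq0$ is $\Spec R$ with $t=e$. This gives the formula for $\ord_E$, and with it $A_X(E)=A_Z(v)+1$. Hence $K_Y=f^*K_X+A_Z(v)E$ is $\bQ$-Cartier and $-K_Y$ is $f$-ample. It remains to prove that $Y$ is terminal.

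$Y$ is the quotient by $\bC^*$ of the open subset $\hat{Y}\subset W\times\bC_s$ where some homogeneous element of positive degree does not vanish. Multiplying a log resolution of $(W,W_0)$ by $\bC_s$, we see that $(\hat{Y},(es=0))$ is lc, and that its only lc centres are $(e=0)$, $(s=0)$ and $(e=s=0)$. It is log smooth at the generic point of the last one. The stabilisers are trivial where $e\neq0$ or $s\neq0$. They are also trivial at a general point of $(e=s=0)$, because the degrees of $\gr_v$ generate $\bZ$.

For $g\in S_d$ with $d>0$, the map $\bC^*\times(g=1)\to(g\neq0)$ is finite \'etale, and the corresponding chart of $Y$ is $(g=1)/\mu_d$. This quotient is \'etale in codimension one, so it preserves the signs of log discrepancies \cite[Proposition 5.20 and its proof]{KM98}. Therefore $(Y,T+E)$ is lc, its only lc centres are $T$, $E$ and $T\cap E$, and it is log smooth at the generic point of $T\cap E$. Moreover $T+E=\Div t$.

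Let $F$ be an exceptional divisor over $Y$ with centre in $E$. Then
\begin{align*}
A_Y(F)=A_{Y,T+E}(F)+\ord_Ft,
\end{align*}
and $\ord_Ft$ is a positive integer. If $A_{Y,T+E}(F)>0$, then $A_Y(F)>1$. Otherwise the centre of $F$ is $T\cap E$, so $\ord_Ft\ge2$ and again $A_Y(F)>1$. Finally $Y\setminus E\simeq X\setminus P$ is terminal since $Z$ is.
\end{proof}

To determine $\gr_{v_k}$, we compare it with the ring of the semigroup
\begin{align*}
\Sigma:=\{(i,j,m)\in\bZ_{\ge0}^3\mid b^2i+c^2j\le bcm\}.
\end{align*}
Let $\Sigma_m$ be the set of $(i,j)$ with $(i,j,m)\in\Sigma$. It is empty for $m<0$. For $m\ge1$ we set
\begin{align*}
I_m:=\Bigl\{\nu\in\bZ\Bigm|\nu>\frac{cm}{b},\ \ 3m-\nu>\frac{bm}{c}\Bigr\}.
\end{align*}

\begin{lemma}\label{lem:count}
\begin{enumerate}
\item\label{itm:count:1}
$I_m$ is in bijection with the set of pairs of positive integers $(\alpha,\beta)$ such that $b\alpha+c\beta=m$. In particular $I_m$ is empty for $m<b+c$.
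\item\label{itm:count:2}
$\#\Sigma_m=\binom{m+2}{2}$ for $m\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\nu\in I_m$, put $\alpha=c(3m-\nu)-bm$ and $\beta=b\nu-cm$. They are positive, and $b\alpha+c\beta=m$ by (\ref{eqn:markov}). Conversely, a solution satisfies $\beta\equiv-cm$ mod $b$, because $c^2\equiv-1$ mod $b$. So it comes from $\nu=(\beta+cm)/b$. This proves (\ref{itm:count:1}). Since $cm/b+bm/c<3m$, we also have
\begin{align*}
\#I_m=3m-1-\lfloor cm/b\rfloor-\lfloor bm/c\rfloor.
\end{align*}

For $m\ge1$, we divide $\Sigma_m$ into three parts. There are $1+\lfloor cm/b\rfloor+\lfloor bm/c\rfloor$ elements with $ij=0$. The elements with $ij\neq0$ and $b^2i+c^2j=bcm$ are the $(c\alpha,b\beta)$ with $(\alpha,\beta)$ as in (\ref{itm:count:1}), so there are $\#I_m$ of them. The elements with $ij\neq0$ and $b^2i+c^2j<bcm$ form the set $(1,1)+\Sigma_{m-3}$, because $b^2+c^2=3bc-1$. Hence $\#\Sigma_m=\#\Sigma_{m-3}+3m$, and (\ref{itm:count:2}) follows from $\#\Sigma_0=1$.
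\end{proof}

\begin{lemma}\label{lem:bound}
$u(h)\le bcm$ for every non-zero form $h$ of degree $m$.
\end{lemma}

\begin{proof}
Both sides are additive, so we may assume that $h$ is irreducible. The equation of $\Gamma$ has $u=b^2+c^2<3bc$. Suppose that $h$ defines another curve and that $u(h)>bcm$. Let $\nu_1$ and $\nu_2$ be the orders at the node of the restrictions of $h$ to the branches $y=0$ and $x=0$. Then $b^2\nu_1\ge u(h)$ and $c^2\nu_2\ge u(h)$, while $\nu_1+\nu_2\le3m$ by B\'ezout's theorem. Thus $\nu_1\in I_m$, and $m\ge b+c$ by Lemma \ref{lem:count}(\ref{itm:count:1}).

On the other hand, the condition $u(g)\ge b^2c$ on a form $g$ of degree $b$ consists of one linear equation for each $(i,j)$ with $b^2i+c^2j<b^2c$. These pairs lie in $\Sigma_b\setminus\{(c,0)\}$, so there is a non-zero solution $g$ by Lemma \ref{lem:count}(\ref{itm:count:2}). As $m>b$, the irreducible form $h$ does not divide $g$. The intersection multiplicity of $g$ and $h$ at the node is at least
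\begin{align*}
\frac{u(g)u(h)}{b^2c^2}>bm,
\end{align*}
as one sees by substituting $x=\xi^{b^2}$, $y=\eta^{c^2}$. This contradicts B\'ezout's theorem.
\end{proof}

\begin{corollary}\label{cor:gr}
$\gr_{v_k}\simeq\bC[\Sigma]$. In particular $v_k$ is special.
\end{corollary}

\begin{proof}
Taking initial forms embeds $\gr_{v_k}$ into $\bC[x,y,\ell]$, and the image is the direct sum of the contributions of the forms of each degree $m$. The contribution of degree $m$ is the associated graded space of $H^0(\cO_{\bP^2}(m))$, so it has dimension $\binom{m+2}{2}$. By Lemma \ref{lem:bound} it lies in the span of the $x^iy^j\ell^m$ with $(i,j)\in\Sigma_m$. By Lemma \ref{lem:count}(\ref{itm:count:2}) it equals this span. Since $\Sigma$ is the set of lattice points of a simplicial rational cone, $\Spec\bC[\Sigma]$ has quotient singularities.
\end{proof}

\begin{lemma}\label{lem:generators}
The embedding dimension of $\Spec\bC[\Sigma]$ at its vertex is at least $k+2$.
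\end{lemma}

\begin{proof}
The embedding dimension is the number of non-zero elements of $\Sigma$ which are not sums of two non-zero elements. It suffices to find $k+2$ of them in the face $j=0$, which consists of the lattice points $(i,m)$ of the cone $\sigma$ spanned by $(0,1)$ and $(c,b)$. Put
\begin{align*}
p_{-1}=(0,1),\qquad p_l=(d_{l+1},d_l)\quad(0\le l\le k).
\end{align*}
By (\ref{eqn:markov}), $\det(p_l,p_{l-1})=1$ for $0\le l\le k$. So these vectors lie in $\sigma$ in order of slope, from one edge to the other. They satisfy
\begin{align*}
p_{-1}+p_1=2p_0,\qquad p_{l-1}+p_{l+1}=3p_l\quad(1\le l<k).
\end{align*}
Let $\lambda$ be the integral linear form which takes the value $1$ at both $p_{l-1}$ and $p_l$. By these relations, the values $\lambda(p_{l'})$ do not decrease as $l'$ moves away from $\{l-1,l\}$. Hence $\lambda$ is positive on both edges of $\sigma$, and $\lambda\ge1$ at every non-zero lattice point of $\sigma$. Thus neither $p_{l-1}$ nor $p_l$ decomposes.
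\end{proof}

A large embedding dimension alone does not exclude a toric description, since cyclic quotients of a fixed $\bC^N$ have unbounded embedding dimension. We need in addition a property of the vertex $Q$ of $E\setminus T=\Spec\gr_v$ as a point of $Y$.

\begin{lemma}\label{lem:toric}
In Theorem \textup{\ref{thm:construction}}, suppose that $Z$ is smooth and that $f$ is induced by a toric morphism of dimension $N$. Then the embedding dimension of $Y$ at $Q$ is at most $N$.
\end{lemma}

\begin{proof}
Let $B$ be the analytic local ring of $X$ at $P$, and let $(\cO,\fm)$ be the local ring of $Y\times_X\Spec B$ at $Q$. The element $t$ is a non-zero-divisor of $\cO$, and $\cO/t\cO=\cO_{E,Q}$ is a domain. The ring $\cO[1/t]$ is a localisation of the regular local ring $B$. Hence $\cO$ is a unique factorisation domain by Nagata's criterion.

The analytic local ring of $Y$ at $Q$ has the same completion as $\cO$, so it is faithfully flat over $\cO$. A meromorphic function on a neighbourhood of $E$ descends to an element of the fraction field of $B$. If it is holomorphic at $Q$, it therefore belongs to $\cO$. This applies to the restriction of any rational function on $U'$ which is regular at the image $Q'$ of $Q$.

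Let $d$ be the dimension of the torus orbit through $Q'$. A neighbourhood of $Q'$ is the product of $(\bC^*)^d$ and an affine toric variety of dimension $N-d$ with a fixed point. So the maximal ideal of $Q'$ is generated by $d$ functions together with some characters in a lattice of rank $N-d$. Their restrictions span $\fm/\fm^2$, because $Y$ is embedded in $U'$.

Suppose that $\dim\fm/\fm^2>N$. Then there are characters $\chi_1,\dots,\chi_M$ with $M>N-d$ whose restrictions are linearly independent in $\fm/\fm^2$. These restrictions are irreducible and pairwise non-associate in $\cO$. But $M>N-d$ forces a relation
\begin{align*}
\prod_i\chi_i^{\alpha_i}=\prod_i\chi_i^{\beta_i}
\end{align*}
with distinct $\alpha,\beta\in\bZ_{\ge0}^M$. This contradicts unique factorisation.
\end{proof}

The embedding dimension of $Y$ at $Q$ is at least that of $E$. So Theorem \ref{thm:example} follows from Theorem \ref{thm:construction}, Corollary \ref{cor:gr} and Lemmas \ref{lem:generators} and \ref{lem:toric}.

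We turn to anticanonical divisors. On $\bC^3_{x_1x_2x_3}$, consider the subring $R$ of $\bC[x_1,x_2,x_3][e^{\pm1}]$ generated by $e$ and
\begin{align*}
y_1=x_1e^{-45},\quad y_2=x_2e^{-30},\quad y_3=x_3e^{-18},\quad y_4=(x_1^2+x_2^3+x_3^5)e^{-151}.
\end{align*}
It is defined by the single relation
\begin{align}\label{eqn:E8}
y_1^2+y_2^3+y_3^5=e^{61}y_4.
\end{align}
The divisor $e=0$ is the product of an $E_8$ singularity and a line, so it is integral and klt. The order along it restricts to a special valuation $v$ on $\bC^3$, whose ring is $R$. Its value group is $\bZ$ since $45$ and $151$ are coprime, and $A_{\bC^3}(v)=45+30+18+151-90=154$.

\begin{lemma}\label{lem:elephant}
Let $f\colon Y\to X=\bC^4$ be the divisorial contraction attached to this $v$. Then $(Y,D)$ is not lc for any $D\in|-K_Y|$ over the germ at $P$.
\end{lemma}

\begin{proof}
We have $D=\Div h-154E$ for a function $h$ in the ideal generated by $\fb_{154}$. The pull-back of $D$ to $\hat{Y}$ is defined by $he^{-154}$. It lies in the ideal generated by the monomials of degree $154$ in $y_1,y_2,y_3,y_4,e,s$, where these variables have degrees $45,30,18,151,-1,1$. As in the proof of Theorem \ref{thm:construction}, it suffices to show that $\hat{Y}$ with this divisor is not lc.

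The equation (\ref{eqn:E8}) is irreducible and is homogeneous of weight $1830$ for
\begin{align*}
\wt(y_1,y_2,y_3,y_4,e,s)=(915,610,366,0,30,61).
\end{align*}
So these weights define a valuation on $\Spec S$. Its centre is the $y_4$-axis, which meets $\hat{Y}$ and lies over $P$. By adjunction its log discrepancy is
\begin{align*}
915+610+366+30+61-1830=152.
\end{align*}
A monomial of degree $154$ is divisible by one of $y_1$, $y_2$, $y_3$, $s^3$, $e^{148}$. Indeed, if it involves none of $y_1,y_2,y_3$, then it is divisible by $s^3$ when the exponent of $y_4$ is at most one, and by $e^{148}$ otherwise. Its weight is thus at least $183>152$.
\end{proof}

\begin{remark}
Theorem \ref{thm:main}(\ref{itm:main:1}) also holds over the non-Gorenstein four-fold point $o\in\bC^4/\frac{1}{2}(1,1,1,0)$. Restrict $v_k$ to $Z=\bC^3/\frac{1}{2}(1,1,1)$. The value group is still $\bZ$, because $b$ or $c$ is odd. The graded ring is that of the subsemigroup of $\Sigma$ with $m$ even, so the valuation is special. As $d_l$ is even for $l\equiv2$ mod $3$, the embedding dimension at $Q$ tends to infinity with $k$. In the proof of Lemma \ref{lem:toric}, $\cO$ is now normal, and its class group is a quotient of the class group $\bZ/2$ of $B$. So the divisor of an irreducible element is a sum of at most two primes. The divisors of $\chi_1,\dots,\chi_M$ are distinct and span a group of rank at most $N$, so they involve at most $2N$ primes. Hence $M\le(2N+1)^2$, and the embedding dimension is again bounded in terms of $N$.
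\end{remark}

Theorem \ref{thm:main}(\ref{itm:main:2}) is Lemma \ref{lem:elephant}, and Theorem \ref{thm:main}(\ref{itm:main:1}) for $n=4$ is Theorem \ref{thm:example} with $k\ge N$. For $n>4$, extend $v_k$ to $\bC^3\times\bC^{n-4}$ by giving weight one to the new coordinates. The graded ring is then a polynomial ring over $\bC[\Sigma]$, so Theorem \ref{thm:construction} and Lemmas \ref{lem:generators} and \ref{lem:toric} apply as before.

\begin{thebibliography}{99}

\bibitem{A}
M. Andreatta, \emph{Lifting weighted blow-ups}, arXiv:1609.00156.

\bibitem{CCC}
H.-K. Chen, J.-J. Chen and J. A. Chen, \emph{On the divisorial contractions to curves of threefolds}, arXiv:2411.16146.

\bibitem{CK20}
D. Cristofaro-Gardiner and A. Kleinman, \emph{Ehrhart functions and symplectic embeddings of ellipsoids}, J. Lond. Math. Soc. \textbf{101} (2020).

\bibitem{D16}
T. Ducat, \emph{Divisorial extractions from singular curves in a smooth 3-fold}, Internat. J. Math. \textbf{27} (2016).

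\bibitem{DHKRS17}
M. Dumnicki, B. Harbourne, A. K\"uronya, J. Ro\'e and T. Szemberg, \emph{Very general monomial valuations of $\bP^2$ and a Nagata type conjecture}, Comm. Anal. Geom. \textbf{25} (2017).

\bibitem{HP10}
P. Hacking and Yu. Prokhorov, \emph{Smoothable del Pezzo surfaces with quotient singularities}, Compos. Math. \textbf{146} (2010).

\bibitem{H99}
T. Hayakawa, \emph{Blowing ups of 3-dimensional terminal singularities}, Publ. Res. Inst. Math. Sci. \textbf{35} (1999).

\bibitem{H00}
T. Hayakawa, \emph{Blowing ups of 3-dimensional terminal singularities, II}, Publ. Res. Inst. Math. Sci. \textbf{36} (2000).

\bibitem{H05}
T. Hayakawa, \emph{Divisorial contractions to 3-dimensional terminal singularities with discrepancy one}, J. Math. Soc. Japan \textbf{57} (2005).

\bibitem{K01}
M. Kawakita, \emph{Divisorial contractions in dimension three which contract divisors to smooth points}, Invent. Math. \textbf{145} (2001).

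\bibitem{K05}
M. Kawakita, \emph{Three-fold divisorial contractions to singularities of higher indices}, Duke Math. J. \textbf{130} (2005).

\bibitem{K12}
M. Kawakita, \emph{Supplement to classification of threefold divisorial contractions}, Nagoya Math. J. \textbf{206} (2012).

\bibitem{Km96}
Y. Kawamata, \emph{Divisorial contractions to 3-dimensional terminal quotient singularities}, Higher-dimensional complex varieties (Trento, 1994), de Gruyter, 1996.

\bibitem{Ko10}
J. Koll\'ar, \emph{Exercises in the birational geometry of algebraic varieties}, Analytic and algebraic geometry, IAS/Park City Math. Ser. \textbf{17}, Amer. Math. Soc., 2010.

\bibitem{KM98}
J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. \textbf{134}, Cambridge Univ. Press, 1998.

\bibitem{LX20}
C. Li and C. Xu, \emph{Stability of valuations and Koll\'ar components}, J. Eur. Math. Soc. \textbf{22} (2020).

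\bibitem{LXZ22}
Y. Liu, C. Xu and Z. Zhuang, \emph{Finite generation for valuations computing stability thresholds and applications to K-stability}, Ann. of Math. \textbf{196} (2022).

\bibitem{O02}
S. Yu. Orevkov, \emph{On rational cuspidal curves}, Math. Ann. \textbf{324} (2002).

\bibitem{Y18}
Y. Yamamoto, \emph{Divisorial contractions to cDV points with discrepancy greater than 1}, Kyoto J. Math. \textbf{58} (2018).

\end{thebibliography}

\end{document}
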